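\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\IG}{\operatorname{Gamma}^{-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\err}{\mathsf{e}}

\title[Relaxation and depinning for half-space polymers]{Relaxation to stationarity and continuity of the depinning transition for half-space polymers with general weights}
\author{Claude}
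\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the point-to-point half-space directed polymer with general i.i.d.\ weights in the bulk and on the wall. We prove that the free energy increments near the wall converge to a stationary measure at a polynomial rate in every phase. We also prove that the depinning transition is continuous: the contact fraction vanishes at the critical point.

For log-gamma bulk weights and an arbitrary wall we obtain sharp estimates that are uniform across the transition. If $f$ is the free energy gained from the wall, the distance to stationarity is of order $N^{-2/3}$ up to the time $f^{-3/2}$ and decays rapidly afterwards, and the free energy has variance of order $N^{2/3}+f^{1/2}N$.

The proofs rest on an identity between the distance to stationarity and the increments of the non-random fluctuation. The main estimate is an $O(\sqrt N)$ bound on that fluctuation, with no logarithmic factor.
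\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model and main results}
Fix two probability laws $\mu,\nu$ on $\R$. Let $\mathcal I=\{(i,j)\in\Z^2:j\le i\}$, and call its diagonal the \emph{wall}. Let $(\omega_v)_{v\in\mathcal I}$ be independent, with law $\nu$ on the wall and law $\mu$ elsewhere. The weight of an up-right path $\pi$ is $w(\pi)=\exp(\sum_v\omega_v)$, where the sum is over all vertices of $\pi$ except the first. We set
\[
Z(u;v)=\sum_{\pi:u\to v,\ \pi\subset\mathcal I}w(\pi),\qquad Z(m,n)=Z((0,0);(m,n)).
\]
The polymer measure gives each path a probability proportional to its weight.

The wall law is arbitrary, subject to $\int e^{\gamma|x|}\,d\nu\le M$ for some $\gamma\in(0,1]$ and $M<\infty$. For the bulk we make one of two assumptions.
\begin{itemize}
\item[(G)] $\mu$ is not a point mass, and $\int e^{|x|}\,d\mu<\infty$.
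\item[(LG)] $\mu$ is the law of $\log W$ with $W\sim\IG(2\theta)$, for some $\theta>0$.
\end{itemize}
Here $\IG(\beta)$ has density proportional to $x^{-\beta-1}e^{-1/x}$ on $(0,\infty)$. We adjust $\gamma$ and $M$ so that $\int e^{\gamma|x|}\,d\mu\le M$ as well. Positive constants $c,C$ depend only on $\mu,\gamma,M$ and on any subscripts they carry. The half-space log-gamma polymer is the case of (LG) in which the wall weights $e^{\omega_{i,i}}$ are $\IG(\alpha+\theta)$. We call this the \emph{solvable wall}.

Let $\lambda=\lim N^{-1}\Ex\log Z(N,N)$, and let $\lambda_\circ$ be its value when $\nu=\mu$. Let $\ell_N$ be the mean number of visits to $(1,1),\dots,(N,N)$ under the polymer measure from $(0,0)$ to $(N,N)$. The \emph{excess free energy} and the \emph{contact fraction} are
\[
f=\lambda-\lambda_\circ\ge0,\qquad \kappa=\lim_{N\to\infty}N^{-1}\Ex\,\ell_N .
\]
Write $f(h)$ and $\kappa(h)$ for these quantities after $h$ is added to every wall weight. Then $f(\cdot)$ is convex, and $\kappa(\cdot)$ is its right derivative. The polymer is \emph{bound} if $f>0$ and \emph{unbound} if $f=0$. The depinning transition takes place at $h_c=\sup\{h:f(h)=0\}$, which is finite whenever $\int e^x\,d\nu<\infty$ (Remark \ref{r:hc}).

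We are interested in the increments
\[
X_N(k)=\log Z(N+k,N-k)-\log Z(N,N),\qquad Y_N=\log Z(N+1,N)-\log Z(N,N).
\]
As $N\to\infty$ they converge in law, and the limit of $X_N$ is a stationary measure for the polymer (Proposition \ref{p:limit}). Let $d_N$ be the $1$-Wasserstein distance between the law of $Y_N$ and its limit. For $N\ge r$, let $\cW_{N,r}$ be the same distance for the vector $(X_N(k))_{k=1}^r$, with the supremum norm on $\R^r$. Our first result holds in all phases.

\begin{theorem}\label{t:rate}
Assume (G). For all $N\ge r\ge1$ and $\e>0$,
\[
0\le\lambda N-\Ex\log Z(N,N)\le C\sqrt N,\qquad d_N\le CN^{-1/2},\qquad d_N\le\cW_{N,r}\le C_{r,\e}N^{-1/2+\e}.
\]
\end{theorem}

The second result says that the depinning transition is never of first order, and that the speed of relaxation detects it.

\begin{theorem}\label{t:cont}
Assume (G). The following are equivalent:
\begin{enumerate}
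\item[(i)] $f>0$;
\item[(ii)] $\kappa>0$;
\item[(iii)] $\sum_Nd_N<\infty$;
\item[(iv)] for each $r$, $\cW_{N,r}$ decays faster than every power of $N$.
\end{enumerate}
In particular, if $h_c$ is finite, then $\kappa(\cdot)$ is continuous at $h_c$ and $f(h_c+\e)=o(\e)$ as $\e\downarrow0$.
\end{theorem}

With log-gamma weights in the bulk we can identify the exponents, still for an arbitrary wall. The constants below do not depend on $f$, so the estimates cover the critical point and the approach to it.

\begin{theorem}\label{t:lg}
Assume (LG). The following hold for all $N\ge r\ge1$, $p\geq1$ and $\e\in(0,1]$.
\begin{enumerate}
\item[(a)] We have $d_N\ge cN^{-2/3}$ whenever $Nf^{3/2}\le c$, and always
\[
d_N\le C_pN^{-2/3}(1+Nf^{3/2})^{-p},\qquad d_N\le\cW_{N,r}\le C_{r,p,\e}N^{-2/3+\e}(1+Nf^{3/2})^{-p}.
\]
The last upper bound also holds in total variation.
\item[(b)] $c\,(N^{2/3}+f^{1/2}N)\le\Var\log Z(N,N)\le C\,(N^{2/3}+f^{1/2}N)$.
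\item[(c)] $\kappa\le Cf^{1/4}$. If $f=0$, then $f(\e)\le C\e^{4/3}$.
\end{enumerate}
\end{theorem}

Thus every unbound wall, critical or not, has fluctuation exponent $1/3$ and relaxation exponent $2/3$. For the solvable wall we also obtain the constant. Let $\chi_\alpha$ be the multiple of a Tracy--Widom variable that appears in Theorem \ref{t:ims} below. It is of GSE type for $\alpha>0$ and of GOE type for $\alpha=0$.

\begin{corollary}\label{c:solv}
For the solvable wall with $\alpha\ge0$, we have $N^{2/3}d_N\to-\frac13\Ex\chi_\alpha$.
\end{corollary}

\subsubsection{Relation to earlier work}
Kardar \cite{Kar} predicted the depinning transition from a replica computation, together with a quadratic vanishing of $f$. The transition has been confirmed in solvable models, by Baik and Rains \cite{BR} at zero temperature and by Barraquand and Wang \cite{BW} and Imamura, Mucciconi and Sasamoto \cite{IMS} for the log-gamma polymer. For the solvable wall, the KPZ exponents are due to \cite{IMS} and to Barraquand, Corwin and Das \cite{BCD}, and stationary measures were constructed by Barraquand and Corwin \cite{BC}.

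The starting point of this paper is the theorem of Das and Serio \cite{DS}. Using the line ensemble of \cite{BCD}, they proved that $X_N$ converges for the solvable wall with $\alpha>0$, and they described the limit through two softly non-intersecting random walks. Das and Zhu \cite{DZ} treated $\alpha<0$. Das, Sorensen and Yang \cite{DSY} recently classified the invariant measures of half-space geometric last passage percolation and proved the one force--one solution principle there. Our method gives no formula for the limit, but it gives rates and does not need a solvable wall. For the wall considered in \cite{DS}, Corollary \ref{c:solv} is the rate of convergence to their measure.

For general weights, Ginsburg \cite{Gin} proved localization and Gaussian fluctuations under the hypothesis $f>0$. To our knowledge, the order of the transition was not known for non-solvable weights.

Theorem \ref{t:cont} is a rounding theorem in the spirit of Aizenman and Wehr \cite{AW}. The smoothing inequality of Giacomin and Toninelli \cite{GT} for pinning on a line uses that a long excursion has logarithmic cost, which is false here. Lacoin \cite{Lac} showed that when an excursion of length $N$ has a deterministic cost $N^\zeta$, rounding occurs exactly for $\zeta\le1/2$. This explains why we need the bound $C\sqrt N$ of Theorem \ref{t:rate} with no logarithm. Alexander's method \cite{Ale} for bounding non-random fluctuations loses a logarithm. In the full space, Alexander and Zygouras \cite{AZ} overcame this loss for nearly gamma weights by proving sub-diffusive concentration. Our argument uses only diffusive concentration, together with planarity.

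\subsection{Proof ideas}
The central quantity is the non-random fluctuation
\[
a_N=\lambda N-\Ex\log Z(N,N).
\]
If the starting point is moved back along the wall, all increments increase, by path crossing. Wasserstein distances are therefore differences of means. The vertex $(N+1,N+1)$ can only be reached from $(N+1,N)$, and this gives the identity
\[
d_N=a_{N+1}-a_N .
\]
A second crossing argument shows that making the wall more attractive decreases $a_N$. Upper bounds for all walls thus follow from the case $\nu=\mu$.

\subsubsection{Removing the logarithm}
Suppose that $a_T\gg\sqrt T$. At the scale $a_T$, the free energy of any fixed family of paths is then deterministic. We find a level $y$ such that two families of paths of duration $2T$ are both nearly optimal. The paths of the first family stay above $y$ during the middle half of their lifetime, and those of the second do not.

From the first family we cut out the part above $y$, and we glue the two remaining legs into a shorter path. We translate this path so that it crosses the second family, and we switch at the crossing. In total, two wall-to-wall paths of duration $2T$ have been rearranged into three, at almost no cost. This contradicts the concavity and sublinear growth of $a$.

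\subsubsection{Continuity}
Suppose that $f=0$ but $\kappa>0$. Lower the weights next to the wall by about $K/\sqrt N$ on average. The new environment is contiguous to the old one, so the polymer still has about $\kappa N$ contacts, and the free energy drops by a multiple of $K\kappa\sqrt N$. But paths that avoid the wall lose only $C\sqrt N$. This is impossible for large $K$. A quantitative form of the argument, similar to the bound of Chayes, Chayes, Fisher and Spencer \cite{CCFS}, gives the exponent $4/3$.

\subsection{Extensions and open questions}
We do not determine the critical exponent of $f$ for a non-solvable wall. Kardar's prediction is $2$, and we prove only that it is at least $4/3$ under (LG). Theorem \ref{t:lg} does express the relaxation time and the variance in terms of $f$, so they involve no further unknown exponent.

We expect the factor $N^\e$ in the bound on $\cW_{N,r}$ to be an artifact of the proof, and we expect the rate $N^{-2/3}$ in the unbound phase under (G). The crossing arguments make sense at zero temperature, so analogous results should hold for last passage percolation.

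\subsection*{Organization}
Section \ref{s:prelim} collects the crossing inequalities. Section \ref{s:dist} relates the distance to stationarity to $a_N$. The bound $a_N\le C\sqrt N$ is proved in Section \ref{s:sqrt}, and Theorems \ref{t:rate} and \ref{t:cont} in Section \ref{s:main}. Section \ref{s:lg} treats the log-gamma bulk.

\section{Preliminary results}\label{s:prelim}

In this section and the next, either (G) or (LG) may hold.

\subsection{Notation}
The vertex $(i,j)$ has \emph{time} $(i+j)/2$ and \emph{height} $i-j$. For an integer $t$ we write $\mathbf t=(t,t)$. For a finite set $\cP$ of paths, $Z(\cP)$ is the sum of their weights. We write $\|\cdot\|_p$ for the $L^p$ norm and $x^-=\max(-x,0)$. For integers $s\le t$, put
\[
Z_{s,t}=Z(\mathbf s;\mathbf t),\qquad \xi_{s,t}=\log Z_{s,t}-\lambda_\circ(t-s),\qquad F_N=\Ex\log Z_{0,N}.
\]
The variable $Z_{s,t}$ depends only on the weights at times in $(s,t]$, and $Z_{r,t}\ge Z_{r,s}Z_{s,t}$. Also $\Ex Z_{0,N}^\gamma\le(4M^2)^N$. Hence $\lambda$ exists and $|\lambda|\le C$. The sequence $a_N=\lambda N-F_N$ is nonnegative, subadditive and $o(N)$, and
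\begin{equation}\label{e:mean}
\Ex\,\xi_{0,N}=fN-a_N .
\end{equation}
A superscript $\circ$ refers to the case $\nu=\mu$. We realize that model on the vertices of height at least $1$, so $Z^\circ_{s,t}$ is the sum over paths from $(s+1,s)$ to $(t+1,t)$ that avoid the wall. Let $\mathcal E_{s,t}$ be the sum over paths from $\mathbf s$ to $\mathbf t$ that meet the wall only at their endpoints. For $s<t$,
\begin{equation}\label{e:exc}
\log Z_{s,t}\ge\log\mathcal E_{s,t}=\omega_{s+1,s}+\log Z^\circ_{s,t-1}+\omega_{t,t}.
\end{equation}
In particular $f\ge0$.

\subsection{Crossing inequalities}

\begin{lemma}\label{l:switch}
Let $\cP$ be a set of paths in $\mathcal I$ from $u$ to $v$, and let $\cP'$ be a set of paths in $\mathcal I$ from $u'$ to $v'$. If every path in $\cP$ meets every path in $\cP'$, then
\[
Z(\cP)Z(\cP')\le Z(u;v')Z(u';v).
\]
\end{lemma}
\begin{proof}
Exchange the parts of the two paths after their first common vertex. This map is injective and preserves the product of the weights.
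\end{proof}

Let $s\le s'$. Suppose that $v$ and $v'$ can both be reached from $\mathbf s'$, and that $v'$ lies weakly southeast of $v$. A path from $\mathbf s$ to $v$ must then meet any path from $\mathbf s'$ to $v'$. Therefore
\begin{equation}\label{e:mono}
\frac{Z(\mathbf s;v')}{Z(\mathbf s;v)}\ge\frac{Z(\mathbf s';v')}{Z(\mathbf s';v)} .
\end{equation}

\begin{lemma}\label{l:wall}
Consider two environments that agree off the wall and have i.i.d.\ wall weights satisfying $\omega'_{i,i}\ge\omega_{i,i}$. Then $G_{s,t}=\log Z'_{s,t}-\log Z_{s,t}\ge0$ satisfies $G_{r,t}\le G_{r,s}+G_{s,t}$. Consequently
\begin{equation}\label{e:gain}
(\lambda'-\lambda)N\le\Ex G_{0,N},\qquad\text{that is,}\qquad a_N'\le a_N .
\end{equation}
\end{lemma}
\begin{proof}
Let $u\ne\mathbf s$ be a vertex at time $s$. Take a path from $\mathbf r$ to $u$, weighted by $\omega'$, and a path from $\mathbf r$ to $\mathbf s$, weighted by $\omega$. After their last common vertex the first path is strictly higher than the second, so it avoids the wall. Exchanging these final parts is injective and does not decrease the product of the weights. Hence $Z'(\mathbf r;u)\le e^{G_{r,s}}Z(\mathbf r;u)$.

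Exchanging initial parts gives $Z'(u;\mathbf t)\le e^{G_{s,t}}Z(u;\mathbf t)$ in the same way. Both bounds are equalities for $u=\mathbf s$. Multiply them and sum over $u$ to get subadditivity. Fekete's lemma gives \eqref{e:gain}.
\end{proof}

Given any wall, define a weaker one by $\underline\omega_{i,i}=\min(\omega_{i,i},\omega''_{i,i})$, where the $\omega''_{i,i}$ are independent with law $\mu$. Comparison with the wall $\omega''$ gives $\underline\lambda\le\lambda_\circ$, and \eqref{e:exc} gives $\underline F_N\ge F^\circ_{N-1}-C$. So $\underline\lambda=\lambda_\circ$, and Lemma \ref{l:wall} yields
\begin{equation}\label{e:reduce}
a_N\le\underline a_N\le a^\circ_{N-1}+C .
\end{equation}

The next lemma bounds the cost of forcing the polymer onto the wall. For $s<0<t$ and $m\ge0$, put
\begin{equation}\label{e:Xi}
U_{s,t}=\log\frac{\mathcal E_{s,t}}{Z_{s,0}Z_{0,t}},\qquad \Xi_m=\log\Big(1+\sum_{s<0,\ t>m}e^{U_{s,t}}\Big).
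\end{equation}

\begin{lemma}\label{l:force}
For $s_0\le0\le t_0$,
\begin{equation}\label{e:force}
0\le\log Z_{s_0,t_0}-\log Z_{s_0,0}-\log Z_{0,t_0}\le\Xi_0 .
\end{equation}
Moreover, $a_n-a_m\le\Ex\,\Xi_m$ for all $n\ge m\ge0$.
\end{lemma}
\begin{proof}
Let $s_0\le 0$ and $t_0\ge m$. Let $\cP$ be the set of paths from $\mathbf s_0$ to $\mathbf t_0$ that touch the wall at some time in $[0,m]$. Every other path has an excursion covering $[0,m]$, so
\[
Z_{s_0,t_0}=Z(\cP)+\sum_{s_0\le s<0,\ m<t\le t_0}Z_{s_0,s}\,\mathcal E_{s,t}\,Z_{t,t_0}.
\]
For each such $s$ and $t$ we have $Z(\cP)\ge Z_{s_0,s}Z_{s,0}Z_{0,t}Z_{t,t_0}$. Hence $Z_{s_0,t_0}\le e^{\Xi_m}Z(\cP)$. The case $m=0$ gives \eqref{e:force}.

Now take $s_0=-k$ and $t_0=m+k$. Each path in $\cP$ meets each path from $\mathbf 0$ to $\mathbf m$. By Lemma \ref{l:switch},
\[
Z_{-k,m+k}\,Z_{0,m}\le e^{\Xi_m}Z_{-k,m}\,Z_{0,m+k}.
\]
Put $b(k)=a_{m+k}-a_m$. Taking logarithms and expectations gives $b(k)\le\frac12b(2k)+\frac12\Ex\,\Xi_m$. Iterate this, and use $b(k)=o(k)$.
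\end{proof}

\subsection{A maximal inequality}
We call $(Y_{s,t})_{s\le t}$ a \emph{subadditive family} if the following hold:
\begin{itemize}
\item $Y_{s,s}=0$ and $0\le Y_{r,t}\le Y_{r,s}+Y_{s,t}$;
\item the law of $Y_{s,t}$ depends only on $t-s$;
\item variables attached to non-overlapping intervals are independent.
\end{itemize}
Examples are $G_{s,t}$ and $\xi_{s,t}^-$. An integer interval is a union of non-overlapping dyadic intervals, at most two of each length. So for any subadditive family and any $p\ge1$,
\begin{equation}\label{e:max}
\Big\|\max_{0\le s\le t\le N,\ t-s\le k}Y_{s,t}\Big\|_p\le2\sum_{j\ge0:\ 2^j\le k}(N2^{-j})^{1/p}\,\|Y_{0,2^j}\|_p .
\end{equation}

\section{Distance to stationarity}\label{s:dist}

A law for $(X(k))_{k\ge1}$ is \emph{stationary} if the following holds. Start the polymer from the values $1$ at $\mathbf 0$ and $e^{X(k)}$ at $(k,-k)$, using independent weights at positive times. Then the increments at time $1$ have the same law as $X$.

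We couple different values of $N$ by moving the starting point. From now on we use the versions
\[
X_N(k)=\log\frac{Z(-\mathbf N;(k,-k))}{Z(-\mathbf N;\mathbf 0)},\quad 0\le k\le N,\qquad Y_N=\log\frac{Z(-\mathbf N;(1,0))}{Z(-\mathbf N;\mathbf 0)} .
\]
By \eqref{e:mono}, the variables $Y_N$ and $X_N(k')-X_N(k)$, for $k\le k'$, are nondecreasing in $N$.

\begin{proposition}\label{p:limit}
The limits $X_\infty(k)$ and $Y_\infty$ are integrable, and the law of $X_\infty$ is stationary. Moreover,
\begin{equation}\label{e:ident}
d_N=a_{N+1}-a_N,\qquad d_N\le\cW_{N,r}=\Ex\big[X_\infty(r)-X_N(r)\big]\le C_r\quad(N\ge r\ge1).
\end{equation}
The sequence $d_N$ is nonincreasing, so $a_N$ is nondecreasing and concave.
\end{proposition}
\begin{proof}
Since $Z_{-N,1}=e^{\omega_{1,1}}Z(-\mathbf N;(1,0))$, we have $\Ex Y_N=F_{N+1}-F_N-\Ex\omega_{1,1}$. So $F_{N+1}-F_N$ is nondecreasing, and its limit must be $\lambda$. For ordered real random variables, the Wasserstein distance equals the difference of the means. Hence $d_N=\lambda-(F_{N+1}-F_N)=a_{N+1}-a_N$, and this is nonincreasing.

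Let $A_k=Z((k,-k);\mathbf r)$ for $0\le k\le r$. These variables are independent of all the $X_N$, and
\begin{equation}\label{e:future}
\Ex\log\sum_{k=0}^re^{X_N(k)}A_k=F_{N+r}-F_N\le r\lambda .
\end{equation}
So $\Ex X_N(r)\le r\lambda-\Ex\log A_r\le C_r$. Also $\Ex X_r(r)\ge-C_r$. This proves integrability and the bound by $C_r$.

Each increment at time $1$ is a continuous function of finitely many increments at time $0$ and finitely many later weights. The increments at time $1$ have the law of $X_{N+1}$. Letting $N\to\infty$ gives stationarity.

The difference $X_\infty(k)-X_N(k)$ is nonnegative and nondecreasing in $k$. Our coupling therefore gives $\cW_{N,r}\le\Ex[X_\infty(r)-X_N(r)]$, and testing against the last coordinate gives equality. Finally, $Y_N=\omega_{1,0}+\log(1+e^{X_N(1)})$ is a $1$-Lipschitz function of $X_N(1)$. So $d_N\le\cW_{N,1}\le\cW_{N,r}$.
\end{proof}

Concavity and Lemma \ref{l:force} give, for $N\ge1$,
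\begin{equation}\label{e:dupper}
d_N\le\frac{a_N}{N},\qquad d_N\le\frac2N\,\Ex\,\Xi_{\lfloor N/2\rfloor}.
\end{equation}
We next show that $d_N$ controls every fixed window.

\begin{proposition}\label{p:window}
For all $N\ge r\ge1$ and $\e,p>0$,
\[
\cW_{N,r}\le C_{r,\e,p}\big(N^\e d_{\lfloor N/2\rfloor}+N^{-p}\big).
\]
Under (LG), the total variation distance between the laws of $(X_N(k))_{k=1}^r$ and $(X_\infty(k))_{k=1}^r$ is at most $Cr\,\cW_{N,r}$.
\end{proposition}
\begin{proof}
Let $N\ge3r$. Put $D_k=X_\infty(k)-X_N(k)\ge0$, and let $q_k$ be the probability vector on $\{0,\dots,r\}$ proportional to $e^{X_N(k)}A_k$. By \eqref{e:future}, monotone convergence and Jensen's inequality,
\[
r\,d_N\ge r\lambda-(F_{N+r}-F_N)=\Ex\log\sum_kq_ke^{D_k}\ge\Ex[q_rD_r].
\]
Let $\Lambda=\max_{0\le k\le r}(X_r(k)-X_r(r))$. Monotonicity gives $X_N(k)-X_N(r)\le\Lambda$, so $q_r\ge e^{-\Lambda}A_r/\sum_kA_k$. The $A_k$ are independent of $(\Lambda,D_r)$. Hence for all $y>0$,
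\begin{equation}\label{e:good}
\Ex[D_r\ind_{\Lambda\le y}]\le C_re^yd_N .
\end{equation}

The variable $\Lambda$ depends only on the weights at times in $(-r,0]$. It is at most $C_r+2\sum|\omega_v|$, where the sum is over a set of vertices determined by $r$. Therefore $\Pr(\Lambda>y)\le C_re^{-\gamma y/2}$.

For $N'>N$ put $g=\log Z(-\mathbf N';\cdot)-\log Z(-\mathbf N;\cdot)$. For $0\le k\le r$, the value $e^{g(k,-k)}$ is a weighted average of the values $e^{g(-r+l,-r-l)}$ with $0\le l\le2r$. These values are nondecreasing in $l$, by \eqref{e:mono}. So
\[
g(r,-r)-g(0,0)\le g(r,-3r)-g(-r,-r).
\]
As $N'\to\infty$, the left side tends to $D_r$. The right side is independent of $\Lambda$, and it increases to a variable with mean $\cW_{N-r,2r}$. Together with \eqref{e:good}, this gives
\[
\cW_{N,r}\le C_re^yd_N+C_re^{-\gamma y/2}\,\cW_{N-r,2r}.
\]
Take $y=\e\log N$ and apply this inequality $J=\lceil2p/(\gamma\e)\rceil$ times. For large $N$, all the time indices that appear are at least $N/2$. We bound the last distance by \eqref{e:ident}, which also covers the remaining values of $N$. This proves the first claim.

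For $k\ge1$, the variable $X_N(k)$ equals $\omega_{k,-k}-\omega_{0,0}$ plus a function of the weights at negative times. Condition on those weights and on $\omega_{0,0}$. The two vectors are then translates of $(\omega_{k,-k})_{k=1}^r$, and the translations differ by $(D_k)_{k=1}^r$. Under (LG) the density of $\mu$ has bounded variation. So the conditional total variation distance is at most $C\sum_kD_k\le CrD_r$.
\end{proof}

\section{Non-random fluctuations for general weights}\label{s:sqrt}

Throughout this section we assume (G). Our goal is the following bound.

\begin{theorem}\label{t:sqrt}
For all $N$ we have $a_N\le C\sqrt N$.
\end{theorem}

\subsection{Concentration and a first bound}
For a finite set $\cP$ of paths, possibly with different endpoints, put
\[
\widehat Z(\cP)=\sum_{\pi\in\cP}w(\pi)e^{-\lambda_\circ\operatorname{dur}(\pi)},\qquad \Phi(\cP)=\Ex\log\widehat Z(\cP),\qquad\Phi(\emptyset)=-\infty.
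\]
Here $\operatorname{dur}(\pi)$ is the duration of $\pi$, which is half its number of steps. We also use this notation in the full plane, with all weights of law $\mu$. The next lemma is a standard martingale estimate; compare \cite{LW}.

\begin{lemma}\label{l:conc}
Let $\cP,\cP_1,\dots,\cP_k$ be nonempty finite sets of paths, all within a time interval of length $n\ge1$. For $p\ge2$,
\begin{align}
\big\|\log\widehat Z(\cP)-\Phi(\cP)\big\|_p&\le C_p\sqrt n,\label{e:conc}\\
\Phi(\cP_1\cup\dots\cup\cP_k)&\le\max_i\Phi(\cP_i)+C_pk^{1/p}\sqrt n.\label{e:union}
\end{align}
\end{lemma}
\begin{proof}
Let $\widehat Z^{(t)}$ be $\widehat Z(\cP)$ with the weights at time $t$ set to zero. Then $\widehat Z(\cP)/\widehat Z^{(t)}$ is a convex combination of $1$ and the variables $e^{\omega_v}$ at time $t$. Its coefficients are independent of those variables.

In the absence of a wall weight, Jensen's inequality bounds the mean of this ratio, and that of its reciprocal, by $\int e^{|x|}\,d\mu$. A wall weight changes the logarithm of the ratio by at most its own absolute value. Hence $\|\log(\widehat Z(\cP)/\widehat Z^{(t)})\|_p\le C_p$.

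Now reveal the weights one time at a time. The martingale differences of $\log\widehat Z(\cP)$ are bounded in $L^p$, and Burkholder's inequality gives \eqref{e:conc}. For \eqref{e:union}, bound the sum by $k$ times its largest term and apply \eqref{e:conc}.
\end{proof}

By \eqref{e:reduce}, it suffices to prove Theorem \ref{t:sqrt} when $\nu=\mu$. We assume this for the rest of the section. The set of all paths from $\mathbf s$ to $\mathbf t$ in $\mathcal I$ then has $\Phi=-a_{t-s}$.

\begin{lemma}\label{l:crude}
We have $a_n\le Cn^{3/5}$.
\end{lemma}
\begin{proof}
For each vertex $v$ that is $n$ steps from $\mathbf 0$, consider all paths from $\mathbf 0$ to $v$ in the full plane. Let $H_n$ be the largest value of $\Phi$ among these sets. Splitting at the midpoint and using \eqref{e:union} with $p$ large gives $H_{2n}\le2H_n+Cn^{3/5}$. Iterate this, and use $H_{2n}\ge-a_n=o(n)$. We get $H_n\ge-Cn^{3/5}$.

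The paths in $\mathcal I$ from $\mathbf 0$ to a given vertex $m$ steps away have $\Phi\le-a_m/2$. Indeed, reflecting this set in time preserves $\Phi$, and concatenating it with its reflection produces paths from $\mathbf 0$ to $\mathbf m$.

Now split a full-plane path with $n$ steps at its first vertex of least height. There are at most $(n+1)^2$ choices for this vertex. Up to translation and time reflection, both parts are half-space paths that start on the wall. By \eqref{e:union} and subadditivity,
\[
H_n\le-\tfrac12\min_{0\le m\le n}(a_m+a_{n-m})+Cn^{3/5}\le-\tfrac12a_n+Cn^{3/5}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:sqrt}}
Suppose that $\sup_na_n/\sqrt n=\infty$. We reach a contradiction in four steps.

\medskip
\noindent\textbf{Step 1.} We choose a scale. For $\eta>0$, let $T\geq1$ maximize $a_n/(n^{1/2}+\eta n^{2/3})$. A maximizer exists by Lemma \ref{l:crude}. As $\eta\downarrow0$ the maximum diverges, so $T\to\infty$ and $a_T/\sqrt T\to\infty$. By maximality,
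\begin{equation}\label{e:env}
a_t\le a_T\sqrt{t/T}\quad(t\le T),\qquad a_{2T}\le2^{2/3}a_T .
\end{equation}
The function $x\mapsto a_x-\frac x{2T}a_{2T}$ is concave and vanishes at $0$ and $2T$. At $x=T$ it is at least $(1-2^{-1/3})a_T\ge a_T/5$. Hence
\begin{equation}\label{e:strict}
a_x\ge\frac{x}{2T}\,a_{2T}+\frac{\min(x,2T-x)}{5T}\,a_T,\qquad0\le x\le2T .
\end{equation}

Fix a small $\delta>0$ and put $k=\lceil\delta T\rceil$. We take $\eta$ small enough that $T$ is large and $a_T\ge\sqrt T$. Below, $\err$ denotes a quantity of the form $C\delta^{1/4}a_T+C_\delta\sqrt T$, whose constants may change from line to line.

For an even integer $y\ge0$, let $\xi^y_{s,t}$ be $\log\widehat Z$ of the set of paths that go from height $y$ at time $s$ to height $y$ at time $t$ and never go below height $y$. This family has the same law as $(\xi_{s,t})$. By \eqref{e:conc} and \eqref{e:env},
\[
\|(\xi^y_{0,t})^-\|_4\le a_t+C\sqrt t\le Ca_T\sqrt{t/T}\qquad(t\le T).
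\]
So \eqref{e:max} gives
\begin{equation}\label{e:B}
\Ex B_y\le C\delta^{1/4}a_T,\qquad\text{where}\quad B_y=\max_{0\le s\le t\le3T,\ t-s\le3k}(\xi^y_{s,t})^- .
\end{equation}

\medskip
\noindent\textbf{Step 2.} We choose a level. Let $T_1=\lceil T/2\rceil$ and $T_2=2T-T_1$. Let $\cP$ be the set of all paths in $\mathcal I$ from time $0$ to time $2T$ that start and end on the wall. For even $y$, let $\cP_y\subset\cP$ consist of those whose height is at least $y$ at all times in $[T_1,T_2]$. Then $\cP_0=\cP$, and $\cP_y$ is empty for large $y$.

By \eqref{e:union}, there is a constant $K$ such that in any partition of $\cP$ into two sets, one of them has $\Phi\ge-a_{2T}-K\sqrt T$. Let $y$ be the largest even integer with
\begin{equation}\label{e:high}
\Phi(\cP_y)\ge-a_{2T}-K\sqrt T .
\end{equation}
Then $\cP\setminus\cP_{y+2}$ satisfies the same bound. Cover $[T_1,T_2]$ by $O(1/\delta)$ intervals of length $k$ and use \eqref{e:union}. We find an integer $t\in[T_1,T_2]$ and a set $\mathcal Q\subset\cP$ such that
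\begin{equation}\label{e:low}
\Phi(\mathcal Q)\ge-a_{2T}-\err ,
\end{equation}
and every path in $\mathcal Q$ has height at most $y+1$ at some time in $[t,t+k]$.

\medskip
\noindent\textbf{Step 3.} We cut and glue the paths of $\cP_y$. For such a path, let $[\sigma,\tau]\supset[T_1,T_2]$ be the maximal time interval on which its height is at least $y$. The times $\sigma$ and $\tau$ are integers, and the height equals $y$ at both. By \eqref{e:high} and \eqref{e:union}, there are integers $p\in[0,T_1]$ and $q\in[T_2,2T]$ such that the paths with $\sigma\in[p,p+k]$ and $\tau\in[q,q+k]$ have $\Phi\ge-a_{2T}-\err$.

Let $\mathcal U$ be the set of paths in $\mathcal I$ from $\mathbf 0$ to height $y$ at a time in $[p,p+k]$. Let $\mathcal D$ be the set of paths in $\mathcal I$ from height $y$ at a time in $[q,q+k]$ to $(2T,2T)$. Superadditivity gives $\xi^y_{\sigma,\tau}\le\xi^y_{p,q+k}+2B_y$ for all $\sigma$ and $\tau$ in these ranges. Using \eqref{e:B} and the monotonicity of $a$, we obtain
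\[
-a_{2T}-\err\le\Phi(\mathcal U)+\Phi(\mathcal D)-a_{q-p}.
\]

Translate $\mathcal D$ in time so that $[q,q+k]$ becomes $[p+2k,p+3k]$, and call the result $\mathcal D'$. Let $\mathcal A$ be the set of paths that consist of a path in $\mathcal U$, then a piece that stays at height at least $y$, then a path in $\mathcal D'$. These paths go from the wall at time $0$ to the wall at time $n=2T-(q-p)+2k$. Their height is at least $y$ throughout $[p+k,p+2k]$.

Choose the best ending time in $\mathcal U$ and the best starting time in $\mathcal D'$. This shows that
\[
\widehat Z(\mathcal A)\ge(k+1)^{-2}e^{-B_y}\widehat Z(\mathcal U)\widehat Z(\mathcal D').
\]
Since $\Phi(\mathcal D')=\Phi(\mathcal D)$, we conclude that
\begin{equation}\label{e:A}
\Phi(\mathcal A)\ge a_{q-p}-a_{2T}-\err .
\end{equation}

\medskip
\noindent\textbf{Step 4.} We cross $\mathcal A$ with $\mathcal Q$. Translate $\mathcal A$ in time so that $[p+k,p+2k]$ becomes $[t,t+k]$. Its paths now run from time $s_1=t-p-k$ to time $t_1=2T+t-q+k$. Since $n<2T$, at least one of $s_1,t_1$ lies in $[0,2T]$.

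Take $\pi\in\mathcal Q$ and a path $\pi'$ in the translate of $\mathcal A$. At an endpoint of $\pi'$ with time in $[0,2T]$, the path $\pi'$ is on the wall, so $\pi$ is at least as high. At some time in $[t,t+k]$, the height of $\pi$ is at most $y+1$ and that of $\pi'$ is at least $y$. Heights at equal times have equal parity, so $\pi$ is then at most as high as $\pi'$. Hence the two paths meet, and Lemma \ref{l:switch} gives
\[
\Phi(\mathcal Q)+\Phi(\mathcal A)\le-a_{t_1}-a_{2T-s_1}.
\]
Put $x_1=2T+t-q$, $x_2=2T-t+p$ and $x_3=q-p$. By \eqref{e:low}, \eqref{e:A} and the monotonicity of $a$,
\[
a_{x_1}+a_{x_2}+a_{x_3}\le2a_{2T}+\err .
\]
On the other hand, all three numbers lie in $[T/2,2T]$ and their sum is $4T$. The smallest is at most $4T/3$. So \eqref{e:strict} gives
\[
a_{x_1}+a_{x_2}+a_{x_3}\ge2a_{2T}+a_T/10 .
\]
Therefore $a_T/10\le C\delta^{1/4}a_T+C_\delta\sqrt T$. Choose $\delta$ small and then let $\eta\downarrow0$. This contradicts $a_T/\sqrt T\to\infty$. \qed

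\section{Proof of Theorems \ref{t:rate} and \ref{t:cont}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:rate}]
The first bound is Theorem \ref{t:sqrt}, and the second then follows from \eqref{e:dupper}. The bounds on $\cW_{N,r}$ follow from Propositions \ref{p:limit} and \ref{p:window}.
\end{proof}

We next record two facts about the contact fraction that hold under either (G) or (LG). Let $G^\e_{s,t}$ be the increase of $\log Z_{s,t}$ when $\e>0$ is added to all wall weights. Its derivative at $\e=0$ is the mean number $\ell_{s,t}$ of wall visits at times in $(s,t]$, under the polymer measure from $\mathbf s$ to $\mathbf t$. By Lemma \ref{l:wall}, $\ell_{s,t}$ is subadditive. Kingman's theorem gives
\begin{equation}\label{e:king}
\ell_N/N\longrightarrow\kappa\qquad\text{almost surely and in }L^1 .
\end{equation}
Jensen's inequality gives $G^\e_{0,N}\ge\e\ell_N$. Together with \eqref{e:gain}, this shows that for every $N$,
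\begin{equation}\label{e:kappa}
\e\kappa\le f(\e)-f\le N^{-1}\Ex G^\e_{0,N}.
\end{equation}
Divide by $\e$, let $\e\downarrow0$, and then let $N\to\infty$. We see that $\kappa$ is the right derivative of $f(\cdot)$ at $0$.

\begin{proof}[Proof of Theorem \ref{t:cont}]
\emph{(ii) implies (i).} Suppose that $f=0$ and $\kappa>0$. Since $\mu$ is not a point mass, there are bounded sets $A_-,A_+$ of positive measure with $\sup A_-<\inf A_+$. Let $\mu_\pm=\mu(\,\cdot\mid A_\pm)$. For small $s\ge0$, put $\mu_s=\mu+s(\mu_--\mu_+)$. This is a probability law with density $1+s\varphi$ relative to $\mu$, where $\varphi$ is bounded. Write $\Pr_s$ and $\Ex_s$ for the environment in which the weights at $(i,i-1)$, $1\le i\le N$, have law $\mu_s$.

Let $q_i$ be the probability that the polymer from $\mathbf 0$ to $\mathbf N$ visits $(i,i-1)$, computed with the weight at that vertex set to zero. As a function of $x=\omega_{i,i-1}$, the free energy $\log Z_{0,N}$ equals $\log(1-q_i+q_ie^x)$ plus a constant. Its derivative in $x$ is the actual probability of the visit, and it lies between $e^{-|x|}q_i$ and $e^{|x|}q_i$. Hence
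\[
-\frac{d}{ds}\Ex_s\log Z_{0,N}=\sum_{i=1}^N\Ex_s\int\log(1-q_i+q_ie^x)\,(\mu_+-\mu_-)(dx)\ge c\sum_{i=1}^N\Ex_sq_i\ge c\,\Ex_s\ell_N .
\]
In the last step we used that $q_i$ is independent of $\omega_{i,i-1}$, that $\int e^{|x|}\,d\mu_s\le C$, and that a visit to $(i,i)$ requires a visit to $(i,i-1)$.

Fix $K>0$. For $s\le K/\sqrt N$, the density of $\Pr_s$ relative to $\Pr$ has second moment at most $e^{CK^2}$. By \eqref{e:king} and the Cauchy--Schwarz inequality, $\Pr_s(\ell_N<\kappa N/2)\to0$ uniformly in such $s$. So for large $N$ and $s=K/\sqrt N$,
\[
\Ex_s\log Z_{0,N}\le F_N-cK\kappa\sqrt N\le\lambda_\circ N-cK\kappa\sqrt N ,
\]
where $c$ does not depend on $K$. The second inequality uses $f=0$.

Now keep only the paths that stay at height at least $2$ from $(2,0)$ to $(N,N-2)$. Between these two vertices they use no modified weight. By Theorem \ref{t:sqrt},
\[
\Ex_s\log Z_{0,N}\ge F^\circ_{N-2}-C\ge\lambda_\circ N-C\sqrt N .
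\]
The two bounds are incompatible for large $K$.

\emph{(i) implies (iv).} Let $s<0<t$ and $n=t-s$. By \eqref{e:exc} and Theorem \ref{t:sqrt}, the variable in \eqref{e:Xi} satisfies $\Ex U_{s,t}\le-fn+C\sqrt n$. By \eqref{e:conc}, $\|U_{s,t}-\Ex U_{s,t}\|_p\le C_p\sqrt n$. Hence $\Ex\log(1+e^{U_{s,t}})\le C_{p,f}\,n^{-p}$ for every $p$. Since
\[
\Xi_m\le\sum_{s<0,\,t>m}\log(1+e^{U_{s,t}}),
\]
the mean $\Ex\,\Xi_m$ is finite and decays faster than every power of $m$. Now apply \eqref{e:dupper} and Proposition \ref{p:window}.

\emph{(iv) implies (iii).} This holds because $d_N\le\cW_{N,1}$.

\emph{(iii) implies (ii).} By \eqref{e:ident}, $a_\infty=\sup_Na_N$ is finite. The polymer from $\mathbf 0$ to $\mathbf N$ visits $\mathbf t$ with probability $Z_{0,t}Z_{t,N}/Z_{0,N}$. By Jensen's inequality, the mean of this probability is at least $\exp(a_N-a_t-a_{N-t})\ge e^{-a_\infty}$. So $\kappa\ge e^{-a_\infty}$.

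Finally, if $h_c$ is finite, then $f(h_c)=0$ by continuity. Applying the equivalence to the shifted wall gives $\kappa(h_c)=0$. The right derivative of a convex function is right-continuous, and $\kappa(h)=0$ for $h<h_c$. This proves the last assertion.
\end{proof}

\begin{remark}\label{r:hc}
The path that follows the wall shows that $f(h)>0$ for large $h$. Conversely, suppose that $h+\log\int e^x\,d\nu\le\int x\,d\mu$. By Jensen's inequality, $F_N$ does not decrease when the shifted wall weights are replaced by the constant $\int x\,d\mu$. By convexity of $\log Z$, the result is at most $F_N^\circ$. Hence $f(h)=0$.
\end{remark}

\section{Log-gamma bulk with an arbitrary wall}\label{s:lg}

In this section we assume (LG). We use two facts about solvable models. Let $\Psi=(\log\Gamma)'$.

\begin{theorem}[\cite{IMS}]\label{t:ims}
For the solvable wall with $\alpha\ge0$, the variable $N^{-1/3}(\log Z(N,N)+2\Psi(\theta)N)$ converges in law. Its limit $\chi_\alpha$ is a positive multiple of a Tracy--Widom GSE variable if $\alpha>0$, and of a Tracy--Widom GOE variable if $\alpha=0$.
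\end{theorem}

For Theorem \ref{t:lg} we need only the case $\alpha=\theta$, which is $\nu=\mu$. It shows that $\lambda_\circ=-2\Psi(\theta)$, and that $N^{-1/3}\xi^\circ_{0,N}$ converges to a law that is unbounded above.

The second fact is the Burke property \cite[Theorem 3.3]{Sep}. Give the quadrant $\Z_{\ge0}^2$ independent multiplicative weights with the following laws: $\IG(\beta)$ on the positive horizontal axis, $\IG(\beta')$ on the positive vertical axis, and $\IG(2\theta)$ in the interior. Let $\widetilde Z(m,n)$ be the partition function from the origin. If $\beta+\beta'=2\theta$, then for each $m$ the ratios $\widetilde Z(m,j)/\widetilde Z(m,j-1)$, $j\ge1$, are i.i.d.\ $\IG(\beta')$.

\subsection{Moment estimates}
The first lemma upgrades tightness to moment bounds. See \cite{GH} for related bootstrapping arguments.

\begin{lemma}\label{l:boot}
Let $Y$ be a subadditive family, and let $b_N=N^{1/3}+\beta N$ with $\beta\ge0$. Suppose that $Y_{0,1}$ has all moments and that $(Y_{0,N}/b_N)_{N\ge1}$ is tight. Then $\sup_N\|Y_{0,N}\|_p/b_N$ is finite for every $p$. The bound depends only on $p$, on the moments of $Y_{0,1}$ and on the modulus of tightness.
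\end{lemma}
\begin{proof}
We may assume $p\ge4$. Let $m_N=\max_{1\le N'\le N}\|Y_{0,N'}\|_p/b_{N'}$. For each $\eta>0$, tightness gives a constant $K_\eta$ such that $\Ex Y_{0,N}\le(K_\eta+\eta\,m_N)b_N$ for all $N$.

For $N\ge n\ge3$, divide $[0,N]$ into $n$ intervals with lengths $N_i\le2N/n$. Then $b_{N_i}\le(2/n)^{1/3}b_N$. Rosenthal's inequality for sums of independent nonnegative variables gives
\[
\|Y_{0,N}\|_p\le C_p\,n^{-1/3}\big(nK_\eta+n\eta\,m_{N-1}+n^{1/p}m_{N-1}\big)b_N .
\]
Choose $n$ large and then $\eta$ small, so that the total coefficient of $m_{N-1}b_N$ is at most $1/2$. Since $m_n\le n\|Y_{0,1}\|_p$, induction bounds $m_N$.
\end{proof}

\begin{proposition}\label{p:mom}
For all $N\ge1$, $p\ge1$ and $K>0$,
\begin{gather}
\|\xi^\circ_{0,N}\|_p+\|\xi_{0,N}^-\|_p+a_N\le C_pN^{1/3},\label{e:m1}\\
\|\xi_{0,N}\|_p\le C_p(N^{1/3}+fN),\label{e:m2}\\
\Pr(\xi_{0,N}\ge KN^{1/3})\ge c_K .\label{e:m3}
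\end{gather}
\end{proposition}
\begin{proof}
Lemma \ref{l:boot} and Theorem \ref{t:ims} give $\|(\xi^\circ_{0,N})^-\|_p\le C_pN^{1/3}$.

For the upper tail we use a change of measure that goes back to Rains \cite{Rai}; see also \cite{EJS}. Let $0<t\le\theta$, and take $\beta=\beta'=\theta+t/2$ in the quadrant. Write
\[
\widetilde Z(N,N)=\widetilde Z(N,0)\prod_{j=1}^N\frac{\widetilde Z(N,j)}{\widetilde Z(N,j-1)}.
\]
Weighting the measure by $\widetilde Z(N,0)^t$ changes $\beta$ to $\theta-t/2$, and the Burke property then applies. Hence
\[
\Ex\widetilde Z(N,N)^t=\Big(\frac{\Gamma(\theta-t/2)}{\Gamma(\theta+t/2)}\Big)^{2N}\le\exp(\lambda_\circ tN+Ct^3N).
\]
The variable $\widetilde Z(N+1,N+1)$ is at least the product of the weights at $(1,0)$ and $(1,1)$ with an independent copy of $Z^\circ_{0,N}$. Taking $t=\theta N^{-1/3}$, we get $\Ex\exp(\theta N^{-1/3}\xi^\circ_{0,N})\le C$. This bounds the first term in \eqref{e:m1}. The other two terms are then bounded by \eqref{e:exc} and \eqref{e:reduce}.

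For \eqref{e:m2}, consider the weaker wall $\underline\omega$ used in \eqref{e:reduce}. The variable $\underline\xi_{0,N}$ is bounded above by a copy of $\xi^\circ_{0,N}$, and below by \eqref{e:exc}. So $\|\underline\xi_{0,N}\|_p\le C_pN^{1/3}$. By Lemma \ref{l:wall}, $G=\xi-\underline\xi$ is a subadditive family. By \eqref{e:mean}, $\Ex G_{0,N}\le fN+CN^{1/3}$. Now apply Lemma \ref{l:boot} with $\beta=f$.

For \eqref{e:m3}, note that the three terms on the right of \eqref{e:exc} are independent. For large $N$, use that the limit of $N^{-1/3}\xi^\circ_{0,N}$ is unbounded above. For the remaining $N$, use that $\omega_{1,0}$ is unbounded above.
\end{proof}

\subsection{The correlation time}
If $f=0$, put $L=\infty$. If $f>0$, put $L=\lceil K_0f^{-3/2}\rceil$, where the constant $K_0$ is so large that \eqref{e:m1} gives $a_L\le fL/2$. Since $f\le C$, we then have
\begin{equation}\label{e:L}
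cf^{-3/2}\le L\le Cf^{-3/2},\qquad\Ex\,\xi_{0,L}\ge cL^{1/3},\qquad\|\xi_{0,N}\|_p\le C_pN^{1/3}\quad(N\le2L).
\end{equation}
The last bound holds for all $N$ when $f=0$.

\begin{lemma}\label{l:Xi}
If $f>0$, then $\|\Xi_m\|_2\le C_pL^{1/3}(1+m/L)^{-p}$ for all $m\ge0$ and $p\ge1$.
\end{lemma}
\begin{proof}
Let $R_j=2^jL$. Among the pairs $s<0<t$, let $\mathcal S_0$ consist of those with $\max(-s,t)\le L$. For $j\ge1$, let $\mathcal S_j$ consist of those with $R_{j-1}<\max(-s,t)\le R_j$.

Let $B_j$ be the maximum of $(\xi^\circ_{s,t})^-$, $\xi_{s,t}^-$, $|\omega_{s+1,s}|$ and $|\omega_{t,t}|$ over $-R_j\le s\le t\le R_j$. By \eqref{e:m1}, and \eqref{e:max} with exponent $p>3$, we have $\|B_j\|_p\le C_pR_j^{1/3}$. For $(s,t)\in\mathcal S_j$, superadditivity and \eqref{e:exc} give
\[
\log\mathcal E_{s,t}-\lambda_\circ(t-s)\le\xi^\circ_{-R_j,R_j}+4B_j+C .
\]

For $j\ge1$, let $S_j$ be the sum of $\xi$ over the $2^{j-1}$ consecutive intervals of length $L$ that make up $[0,R_{j-1}]$. Let $S_j'$ be the corresponding sum for $[-R_{j-1},0]$. Put $S_0=S_0'=0$. For $(s,t)\in\mathcal S_j$,
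\[
\xi_{s,0}+\xi_{0,t}\ge\min(S_j,S_j')-2B_j .
\]
By \eqref{e:L} and independence, $\Ex S_j\ge c2^jL^{1/3}$ for $j\ge1$, and $\|S_j-\Ex S_j\|_p\le C_p2^{j/2}L^{1/3}$. The same holds for $S'_j$. Also $\log|\mathcal S_j|\le CR_j^{1/3}$. Combining these bounds, we get for all $j\ge0$
\[
\log\sum_{(s,t)\in\mathcal S_j}e^{U_{s,t}}\le V_j-A_j,\qquad A_j=c2^jL^{1/3},\qquad V_j\ge0,\qquad\|V_j\|_p\le C_p2^{j/2}L^{1/3}.
\]
Now $\log(1+e^{V_j-A_j})\le e^{-A_j/2}+(1+V_j)\ind_{V_j>A_j/2}$. By the H\"older and Markov inequalities, this has $L^2$ norm at most $C_pL^{1/3}2^{-pj}$ for every $p$. Finally, $\Xi_m$ is at most the sum of these terms over the $j$ with $R_j>m$.
\end{proof}

The next lemma is a lower bound on the non-random fluctuation. The idea of deducing such a bound from random fluctuations appears in \cite{ADH}.

\begin{lemma}\label{l:lower}
There is a constant $\delta>0$ such that $a_N\ge cN^{1/3}$ whenever $Nf^{3/2}\le\delta$.
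\end{lemma}
\begin{proof}
Suppose that $Nf^{3/2}\le\delta\le1$, so that $\Ex\,\xi_{0,N}\le fN\le\delta^{2/3}N^{1/3}$. By \eqref{e:m3}, $\Var\xi_{0,N}\ge cN^{2/3}$. By \eqref{e:m2}, $\|\xi_{0,N}\|_4\le CN^{1/3}$.

Let $S=\sum_{j=1}^n\xi_{(j-1)N,jN}$. Comparing its second and fourth central moments gives $\Ex|S-\Ex S|\ge c\sqrt n\,N^{1/3}$. On the other hand, $\xi_{0,nN}-S$ is nonnegative and has mean $na_N-a_{nN}\le na_N$. Using \eqref{e:m2} again, we obtain
\[
c\sqrt n\,N^{1/3}\le2\Ex|S|\le Cn^{1/3}N^{1/3}+Cn\delta^{2/3}N^{1/3}+2na_N .
\]
Choose $n$ large and then $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{t:lg}}

\noindent\textbf{Part (a).} For $N<L$, the upper bound on $d_N$ follows from the first inequality in \eqref{e:dupper} and from \eqref{e:m1}. For $N\ge L$, it follows from the second inequality in \eqref{e:dupper} and from Lemma \ref{l:Xi}. The bounds on $\cW_{N,r}$ and on the total variation distance follow from Propositions \ref{p:limit} and \ref{p:window}, since $f\le C$.

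For the lower bound, recall that $d_N$ is nonincreasing. For an integer $K\ge2$ with $KNf^{3/2}\le\delta$, Lemma \ref{l:lower} and \eqref{e:m1} give
\[
KN\,d_N\ge a_{KN}-a_N\ge(cK^{1/3}-C)N^{1/3}.
\]
Take $K$ to be a large constant.

\medskip
\noindent\textbf{Part (b).} Suppose first that $N<L$. Then $f^{1/2}N\le CN^{2/3}$ and $\|\xi_{0,N}\|_2\le CN^{1/3}$. This gives the upper bound. It also bounds $\Ex\,\xi_{0,N}$, so the lower bound follows from \eqref{e:m3} with $K$ large.

Now let $N\ge L$. It suffices to show that the variance is of order $NL^{-1/3}$. Choose integers $0=t_0<\dots<t_n=N$ with gaps in $[L,2L]$, so that $n$ is of order $N/L$. Let $\mathcal F_j$ be generated by the weights at times in $(t_{j-1},t_j]$, and put $\xi_j=\xi_{t_{j-1},t_j}$. Apply \eqref{e:force} at the times $t_{j-1}$ and $t_j$, and use Lemma \ref{l:Xi}. This gives
\[
\xi_{0,N}=\big(\xi_{0,t_{j-1}}+\xi_{t_j,N}\big)+\xi_j+\rho_j,\qquad\rho_j\ge0,\qquad\|\rho_j\|_2\le CL^{1/3}.
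\]
The term in parentheses is independent of $\mathcal F_j$. The Efron--Stein inequality and \eqref{e:L} therefore give
\[
\Var\xi_{0,N}\le\sum_j\|\xi_j+\rho_j\|_2^2\le CnL^{2/3}.
\]
For the lower bound, note that
\[
\Ex[\xi_{0,N}\mid\mathcal F_j]-\Ex\,\xi_{0,N}\ge\xi_j-\Ex\,\xi_j-\Ex\rho_j\ge\xi_j-CL^{1/3}.
\]
By \eqref{e:m3}, the right side exceeds $L^{1/3}$ with probability at least $c$. The $\mathcal F_j$ are independent, so
\[
\Var\xi_{0,N}\ge\sum_j\Var\Ex[\xi_{0,N}\mid\mathcal F_j]\ge cnL^{2/3}.
\]

\medskip
\noindent\textbf{Part (c).} Let $\e\in(0,1]$ and $N=\lceil\e^{-2}\rceil$. Each visit to $(i,i)$ with $i\ge1$ is preceded by a visit to $(i,i-1)$. So adding $\e$ to the wall weights increases $Z_{0,N}$ by no more than adding $\e$ to the weights at $(i,i-1)$, $1\le i\le N$. The law of the environment after the second change has a density $\mathcal R$ relative to the original law. A gamma integral gives
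\[
\Ex\mathcal R^2=\Big(\frac{e^{2\e}}{2e^\e-1}\Big)^{2\theta N}\le e^{C\e^2N}\le C .
\]
Apply \eqref{e:mean} and \eqref{e:m1} to the shifted wall, and \eqref{e:m2} to the original wall. We get
\[
f(\e)N\le\Ex[\mathcal R\,\xi_{0,N}]+CN^{1/3}\le C(N^{1/3}+fN).
\]
Thus $f(\e)\le C(\e^{4/3}+f)$, which contains the second claim. By \eqref{e:kappa}, $\kappa\le C(\e^{1/3}+f/\e)$. Take $\e=\min(1,f^{3/4})$ if $f>0$, and let $\e\downarrow0$ if $f=0$. \qed

\begin{proof}[Proof of Corollary \ref{c:solv}]
Theorem \ref{t:ims} shows that $f=0$. By \eqref{e:m2}, the variables $N^{-1/3}\xi_{0,N}$ are uniformly integrable, so $N^{-1/3}a_N\to-\Ex\chi_\alpha$. The increments $d_N=a_{N+1}-a_N$ are monotone. The monotone density theorem for regularly varying sequences now gives the claim.
\end{proof}

\end{document}
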